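\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\Met}{\mathrm{Met}^{\le 0}}
\newcommand{\Teich}{\mathcal T^{\le 0}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Space of Non-Positively Curved Metrics\\ on a Graph Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the Teichm\"uller space of non-positively curved metrics on a
closed non-positively curved graph manifold of any dimension is contractible.
In dimension three, it follows that the space of all non-positively curved
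metrics on a closed graph manifold is empty or contractible.
\end{abstract}

\section{Introduction}

In 1985, Burns and Katok \cite{BK} recorded the question of whether the
negatively curved metrics on a closed manifold $M$ form a connected space. The
question is equally natural for the space $\Met(M)$ of smooth metrics of
non-positive sectional curvature. It can also be asked for the Teichm\"uller
space $\Teich(M)=\Met(M)/\Diff_0(M)$, where $\Diff_0(M)$ is the group of
diffeomorphisms homotopic to the identity. On a surface these spaces are empty
or contractible, because the curvature condition is convex in each conformal
class. High dimensions are very different. Farrell and Ontaneda showed that on
a negatively curved manifold of dimension at least ten, the spaces of
negatively and of non-positively curved metrics have infinitely many components
\cite{FO2,FO3}. They also showed that the Teichm\"uller space of negatively
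curved metrics need not be contractible \cite{FO1}. Recently Farrell and Jiang
\cite{FJ} have studied the moduli space of non-positively curved metrics on the
product of a torus with a negatively curved manifold.

Here we settle the question for graph manifolds. By this we mean manifolds
which are assembled, along flat hypersurfaces, from Seifert bundles with flat
fibres over $2$-orbifolds. In dimension three these are the manifolds whose JSJ
decomposition has no hyperbolic piece. As far as we know, the connectedness of
$\Met(M)$ had not been decided for any non-positively curved $3$-manifold with a
non-trivial JSJ decomposition.

Much is known about individual metrics on these manifolds. The first examples
are due to Gromov \cite{Gromov}, and Schroeder \cite{Schroeder} showed that
every non-positively curved metric on them has the same kind of product
structure. Leeb \cite{Leeb} and Buyalo and Kobel'skii \cite{BuyaloK} reduced the
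existence problem in dimension three to a finite system of compatibility
conditions between flat metrics on the JSJ tori; see also \cite{BS}. Finite
group actions on non-positively curved $3$-manifolds are studied in \cite{TZ}.
The structure theorem which we need in all dimensions is due to Leeb and Scott
\cite{LS}. Our results concern families of metrics.

\medskip\noindent
{\bf Contractibility Theorem in Dimension Three.} {\em Let $M$ be a closed
connected $3$-manifold of non-positive curvature whose JSJ decomposition has no
hyperbolic piece. Then $\Met(M)$ is contractible.}

\medskip
We allow $M$ to be non-orientable, Seifert fibred or flat. In particular, any
two non-positively curved metrics on $M$ are joined by a path of such metrics.
For positive scalar curvature, the analogous theorem was proved by Bamler and
Kleiner \cite{BamlerK} using Ricci flow. We deduce our theorem from a statement
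which holds in every dimension. The precise definition of a graph manifold is in
section~\ref{prelim}.

\medskip\noindent
{\bf Contractibility Theorem.} {\em Let $M$ be a closed non-positively curved
graph manifold of dimension $n\ge3$. Then $\Teich(M)$ is contractible, and
$\Met(M)$ is homeomorphic to $\Teich(M)\times(\Diff_0(M)/I)$. Here $I$ is a
torus whose dimension is the rank of the centre of $\pi_1(M)$.}

\medskip
Thus all the homotopy of $\Met(M)$ comes from the diffeomorphism group. One
consequence is a smooth triviality theorem for bundles with non-positively
curved fibres, Corollary~\ref{bundles}. We prove nothing here about manifolds
which have an atoroidal piece.

A metric on $M$ determines a metric on each base orbifold. These cannot be
deformed independently, since their boundary lengths are tied together by the
compatibility conditions. We get round this by attaching an infinite flat
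cylinder to each boundary circle. The length of the circle then becomes the
value of a conformal factor at a puncture, and so it is preserved by convex
combinations. This deforms all metrics to a finite dimensional family. That
family is contractible because the compatibility conditions are linear in
suitable coordinates.

Section~\ref{prelim} contains background material. In section~\ref{cutting} we
cut a graph manifold into blocks, and examine how the blocks vary with the
metric. The contraction of $\Teich(M)$ is constructed in
section~\ref{contraction}. In section~\ref{metrics} we pass from $\Teich(M)$ to
$\Met(M)$.

\section{Preliminaries}
\label{prelim}

Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge3$ which
admits a metric of non-positive curvature. Its universal cover is denoted by
$X$, and the group of deck transformations by $\Ga$. This group is torsion free.

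\bigskip\noindent
{\bf Non-positive curvature.} Our general reference is \cite{BH}. Fix
$g\in\Met(M)$. Every subgroup of $\Ga$ isomorphic to $\Z^{n-1}$ acts cocompactly
on a flat of dimension $n-1$ in $X$. We call such flats {\em $\Ga$-flats}. Two of
them are parallel if and only if the corresponding subgroups are commensurable.
A $\Ga$-flat is {\em isolated} if it meets no other $\Ga$-flat. If $g$ is not
flat, then the flats parallel to an isolated $\Ga$-flat $F$ are isolated, and
their union is the product of $F$ with a compact interval, possibly a point. We
call this union a {\em slab}.

A {\em cut} of $g$ is a $\Ga$-invariant choice of one flat in each slab. For
instance, one can take the middle flats. The chosen flats are the {\em walls},
and the closures of the components of their complement are the {\em pieces}.

\begin{thm}[Leeb and Scott \cite{LS}]
\label{LSthm}
Suppose that $g$ is not flat. The slabs are disjoint and fall into finitely many
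$\Ga$-orbits. A piece which contains a non-isolated $\Ga$-flat is a Riemannian
product $E\times Y$. Here $E$ is a Euclidean space of dimension $n-2$, and $Y$ is
a surface with geodesic boundary, possibly empty. The stabiliser of the piece
preserves this splitting, and the elements which act trivially on $Y$ act
cocompactly on $E$. The piece contains two crossing $\Ga$-flats of the form
$E\times(\mbox{line})$.
\end{thm}

Such a piece is called {\em Seifert}. The group induced on $Y$ acts properly and
cocompactly. It is not virtually abelian: it contains two elements with crossing
axes, and if it were virtually $\Z^2$ then $Y$, and hence $g$, would be flat.

\begin{dfn}
$M$ is a {\bf graph manifold} if it has a non-positively curved metric which is
flat, or all of whose pieces are Seifert.
\end{dfn}

In dimension three the decomposition of Theorem~\ref{LSthm} realises the JSJ
decomposition, so this agrees with the usual terminology.

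\bigskip\noindent
{\bf Convergence.} Let $Z_i$ and $Z$ be Riemannian manifolds with isometric
actions of the same group. We say that $Z_i$ {\em converges} to $Z$ if there are
embeddings $u_i$ of larger and larger compact subsets of $Z$ into $Z_i$, under
which the metrics and the action of each group element converge in $C^\infty$ on
compact sets. The next lemma is a standard use of the centre of mass
\cite{Karcher}.

\begin{lem}
\label{centre}
Let $Z_i$ and $Z$ be Hadamard manifolds on which $\Ga$ acts isometrically, the
action on $Z$ being proper and cocompact. If $Z_i$ converges to $Z$, then for
large $i$ there are equivariant diffeomorphisms $Z\to Z_i$ under which the
metrics converge in $C^\infty$.
\end{lem}

\begin{proof}
Choose a smooth function $\chi\ge0$ with compact support such that
$\sum_\ga\chi(\ga^{-1}x)=1$. Let $f_i(x)$ be the centre of mass of the points
$\ga\,u_i(\ga^{-1}x)$ with the weights $\chi(\ga^{-1}x)$. Then $f_i$ is smooth and
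equivariant, and $u_i^{-1}f_i$ tends to the identity in $C^\infty$ on compact
sets. By cocompactness the pulled back metrics converge uniformly. For large $i$
they are therefore complete Riemannian metrics, so $f_i$ is a covering, and hence
a diffeomorphism.
\end{proof}

\bigskip\noindent
{\bf Spaces of metrics.} We give $\Met(M)$ the $C^\infty$ topology and
$\Teich(M)$ the quotient topology. A diffeomorphism of $M$ lies in $\Diff_0(M)$
exactly when it has a $\Ga$-equivariant lift. So $\Teich(M)$ is the set of
Hadamard $\Ga$-manifolds which are equivariantly diffeomorphic to $X$, taken up
to equivariant isometry. By Lemma~\ref{centre}, convergence in the above sense
implies convergence in $\Teich(M)$. The same lemma shows that the equivariant
diffeomorphism type is locally constant in a continuous family of cocompact
Hadamard $\Ga$-manifolds.

We use Ebin's results \cite{Ebin} that $\Diff(M)$ acts properly on the space of
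all metrics, with slices and with metrizable quotient. The same holds for the
open subgroup $\Diff_0(M)$. Let $I_g$ be the stabiliser of $g\in\Met(M)$ in this
subgroup. Its elements lift to the Clifford translations of $X$ which commute
with $\Ga$. Thus $I_g$ is a torus, and $\pi_1(I_g)$ is the centre of $\Ga$
\cite{LY}.

\begin{lem}
\label{bundle}
The projection $\Met(M)\to\Teich(M)$ is locally trivial. Its fibre through $g$ is
$\Diff_0(M)/I_g$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the intersection of $\Met(M)$ with a slice at $g$. For
$g'\in\Sigma$ we have $I_{g'}\subset I_g$. These are tori of equal dimension, so
they coincide. Hence $I_g$ acts trivially on $\Sigma$, and the orbit of $g$ has
the invariant neighbourhood $(\Diff_0(M)/I_g)\times\Sigma$.
\end{proof}

\bigskip\noindent
{\bf Fuchsian groups.} Let $Q$ be a discrete group of isometries of $\Hy$ with
finite covolume. It may contain torsion and may reverse orientation. Consider
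the discrete faithful representations of $Q$ with finite covolume which have the
same parabolic elements as $Q$. We normalise them by requiring that three chosen
hyperbolic elements have the attracting fixed points $0$, $1$ and $\infty$. This
selects one representation in each conjugacy class. The resulting space
$\mathcal R(Q)$ is the Teichm\"uller space of $Q$, and it is contractible. Indeed
it is the fixed set of a finite group in the Teichm\"uller space of a finite
covering surface, and such a set is convex for the Weil--Petersson metric
\cite{Wolpert}.

For each parabolic element of $Q$, take the open horoball on whose boundary this
element translates by arc length $1$. By Shimizu's lemma \cite{Beardon}, two such
horoballs with different centres are disjoint.

\section{Cutting a graph manifold into blocks}
\label{cutting}

In this section and the next, $M$ is a graph manifold which is not flat. Then
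$\Ga$ is not virtually abelian, so no metric in $\Met(M)$ is flat.

\subsection{The tree of pieces}

The pieces and walls of a cut are the vertices and edges of a tree. The group
$\Ga$ acts on this tree with finitely many orbits, possibly inverting edges. If
there are no walls, the tree is a point.

\begin{lem}
\label{tree}
For every metric in $\Met(M)$, all pieces are Seifert. The trees of different
metrics are canonically and equivariantly isomorphic.
\end{lem}

\begin{proof}
Two metrics on $M$ lift to bi-Lipschitz equivalent metrics on $X$. For either of
them, the parallelism classes of $\Ga$-flats correspond to the commensurability
classes of subgroups $\Z^{n-1}$. Corresponding flats $F$ and $F'$ lie at finite
Hausdorff distance. The complement of any tubular neighbourhood of $F$ has
exactly two components, and likewise for $F'$. So each side of $F$ agrees with
exactly one side of $F'$ outside a bounded neighbourhood of $F$.

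Say that a set is {\em deep} in a side of $F$ if it contains points of that side
arbitrarily far from $F$. A $\Ga$-flat which is not parallel to $F$ is deep in
both sides if it meets $F$, and in exactly one side otherwise. Hence the isolated
classes do not depend on the metric. Nor does the side of an isolated class on
which any other class lies. These relations determine the tree. They also
determine which pieces contain a non-isolated $\Ga$-flat.
\end{proof}

We identify all these trees. Let $\Ga_v$ and $\Ga_e$ be the stabilisers of a
vertex $v$ and of an edge $e$. If $v$ is an end of $e$, put
$\Ga_{v,e}=\Ga_v\cap\Ga_e$. This is the subgroup of $\Ga_e$ which preserves the
sides of the wall, and it is a Bieberbach group. Let $A_e\cong\Z^{n-1}$ be its
translation lattice, and put $V_e=A_e\otimes\R$.

Now fix a metric and a cut, and write the piece $v$ as $E_v\times Y_v$. Let
$K_v\subset\Ga_v$ be the kernel of the action on $Y_v$, and put $Q_v=\Ga_v/K_v$.
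Let $A_v\cong\Z^{n-2}$ be the translation lattice of $K_v$, and put
$V_v=A_v\otimes\R$. If $v$ is an end of $e$ then $A_v\subset A_e$, so $V_v$ is a
hyperplane in $V_e$.

We regard $V_e$ and $V_v$ as the spaces of translations of the wall and of $E_v$.
The metric gives them inner products $q_e$ and $q_v$. The linear parts of the
actions of $\Ga_e$ and $\Ga_v$ are given by conjugation in $\Ga$.

\begin{lem}
\label{differ}
If $v$ and $w$ are the ends of $e$, then $V_v\neq V_w$.
\end{lem}

\begin{proof}
Otherwise $A=A_v\cap A_w$ has rank $n-2$. The centraliser of $A_v$ has finite
index in $\Ga_v$, since conjugation preserves $q_v$. It is therefore not
virtually abelian, and so it contains an element $\ga$ which does not fix $e$.
Choose $\ga'\in\Ga_w$ in the same way. Then $\ga\ga'$ translates a line in the
tree which passes through $e$. Together with $A$ it generates a group
$\Z^{n-1}$. As distinct walls are a uniform distance apart, the orbits of this
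group are deep in both sides of the wall $e$. Hence its $\Ga$-flat crosses that
wall, which contradicts isolation.
\end{proof}

\begin{lem}
\label{jets}
The curvature of $Y_v$ vanishes to infinite order along $\partial Y_v$.
\end{lem}

\begin{proof}
Let $e$ have the ends $v$ and $w$. Follow a geodesic perpendicular to the wall,
and express the curvature tensor in a parallel frame. On the side $v$ it is a
multiple of $\omega_v\otimes\omega_v$, where $\omega_v$ is the parallel area form
of $Y_v$. On the other side it is a multiple of $\omega_w\otimes\omega_w$. By
Lemma~\ref{differ} these two tensors are linearly independent. A smooth curve in
a vector space which lies in one line for $t\le0$, and in a different line for
$t\ge0$, vanishes to infinite order at $t=0$.
\end{proof}

\subsection{Blocks}

In Fermi coordinates along $\partial Y_v$, the metric is $dt^2+f^2ds^2$, where
$f_{tt}=-\kappa f$ and $\kappa$ is the curvature. Lemma~\ref{jets} shows that
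$f-1$ vanishes to infinite order at $t=0$. We can therefore attach a Euclidean
half-plane to each boundary line of $Y_v$, and obtain a smooth Hadamard surface
$S_v$. Moving a wall inside its slab does not change $S_v$.

The group $Q_v$ acts properly on $S_v$ and is not virtually abelian. So $S_v$ is
conformally equivalent to $\Hy$. Let $e$ be an edge at $v$. The quotient of the
corresponding half-plane by $A_e$ is a half-infinite cylinder, that is, a
punctured disc. Hence $A_e$ acts on $\Hy$ by parabolic translations, and the
half-plane contains a horoball centred at their fixed point. The complement of
the half-planes is cocompact. It follows that $Q_v$ has finite covolume, and that
its parabolic fixed points correspond bijectively to the edges at $v$.

A non-elementary discrete group of isometries of $\Hy$ has no non-trivial
virtually abelian normal subgroup. So $K_v$ is the largest virtually abelian
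normal subgroup of $\Ga_v$. In particular, $K_v$, $A_v$, $V_v$ and $Q_v$ do not
depend on the metric. Nor do the parabolic elements of $Q_v$, which are the
elements of infinite order that fix an edge at $v$. Thus each metric determines
a point $\rho_v$ of one and the same space $\mathcal R(Q_v)$. We identify $S_v$
with $\Hy$ by the unique conformal or anticonformal map which carries the action
of $Q_v$ to $\rho_v$.

\begin{dfn}
\label{cusp}
Suppose given $\rho_v\in\mathcal R(Q_v)$, an edge $e$ at $v$, and an inner
product $q_e$ on $V_e$. Let $p:V_e\to V_v$ be the orthogonal projection. A
{\bf cusp coordinate} is an isometry $z_e$ from $\Hy$ to the upper half-plane, in
which each $a\in A_e$ acts as a horizontal translation of length $|a-p(a)|$. We
put $y_e=\im z_e$.
\end{dfn}

Cusp coordinates exist, because the translation amount of $a$ is a non-zero
linear function on $V_e$ with kernel $V_v$. They are unique up to horizontal
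translation and reflection, so $y_e$ is canonical.

Return to the data $\rho_v$ and $q_e$ of a metric, and let $\zeta$ be a Euclidean
coordinate on the half-plane $e$ with the same orientation as $z_e$. The group
$A_e$ acts by the same translations in both coordinates. If $\ell$ is the least
period, then $e^{2\pi i\zeta/\ell}$ and $e^{2\pi iz_e/\ell}$ are both holomorphic
coordinates centred at the puncture. So $\zeta-z_e$ has a limit as
$y_e\to\infty$. We subtract this limit, and obtain an isometric chart $\zeta_e$
with
\begin{equation}
\label{asymptotic}
\zeta_e-z_e\to0\qquad\mbox{as }y_e\to\infty .
\end{equation}
In this chart the half-plane is $\{\im\zeta_e\ge c_{v,e}\}$ for some real number
$c_{v,e}$. If $w$ is the other end of $e$, then the wall $e$ has coordinates in
$E_v\times\R$ and also in $E_w\times\R$, the last coordinate being $\re\zeta_e$.
We denote the transition isometry by $\psi_e$.

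Only the numbers $c_{v,e}$ depend on the cut. Moving the wall adds a constant to
$c_{v,e}$ and subtracts the same constant from $c_{w,e}$.

The cutting process can be reversed.

\begin{dfn}
A {\bf system of blocks} consists of the following data, on which $\Ga$ acts
isometrically and compatibly with its action on the tree.
\begin{itemize}
\item For each vertex $v$, a Hadamard manifold $B_v$ of dimension $n$.
\item For each edge $e$ at $v$, a convex subset $H_{v,e}\subset B_v$ isometric to
a closed Euclidean half-space of dimension $n$. These sets are disjoint, and
$\Ga_v$ acts properly and cocompactly on the complement of their interiors.
\item For each edge $e$ with ends $v$ and $w$, an isometry between
$\partial H_{v,e}$ and $\partial H_{w,e}$.
\end{itemize}
\end{dfn}

We {\em glue} such a system by deleting the interiors of the half-spaces and
identifying their boundaries in pairs.

\begin{lem}
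\label{glue}
The result is a Hadamard manifold on which $\Ga$ acts freely, properly and
cocompactly. If the blocks, the half-spaces and the gluing maps converge, then so
do the glued manifolds.
\end{lem}

\begin{proof}
Use Fermi coordinates along a seam. On each side the metric agrees with the flat
product metric to infinite order. So the glued metric is smooth, and
$C^\infty$ convergence on the two closed sides implies $C^\infty$ convergence
across the seam. A compact set meets only finitely many truncated blocks, which
gives the last assertion. The manifold is simply connected, since it is a tree of
convex sets joined along flats. The action is proper and cocompact, so the metric
is complete. The action is free because $\Ga$ is torsion free.
\end{proof}

The metric $g$ itself is obtained by gluing the blocks $E_v\times S_v$.

\subsection{Dependence on the metric}

A small change of the metric may shrink a thick slab to a single flat. For this
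reason we do not try to choose cuts continuously. Instead, let $\mathcal C$ be the
space of all pairs consisting of a metric in $\Met(M)$ and a cut of it. A
sequence in $\mathcal C$ converges if the metrics converge and each wall
converges on compact sets. As the walls are images of exponential maps, they then
converge smoothly.

\begin{lem}
\label{proper}
The projection $\mathcal C\to\Met(M)$ is proper and surjective.
\end{lem}

\begin{proof}
Let $g_i\to g$, and choose a cut of each $g_i$. Fix an edge $e$ and a basis of
$A_e$. On the wall $e$ of $g_i$, the basis elements have $g$-displacement at most
some constant $D$ which is independent of $i$. Let $\Omega$ be the set of all
points of $X$ with this property.

The centraliser of $A_e$ acts cocompactly on $\Omega$, by the argument used in
\cite{LS} for minimal sets. Namely, suppose that $x_j\in\Omega$ and that the
sequence $\ga_jx_j$ is bounded. For each basis element $a$, the elements
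$\ga_ja\ga_j^{-1}$ take finitely many values. So along a subsequence
$\ga_1^{-1}\ga_j$ centralises $A_e$.

The centraliser preserves the slab $e$ of $g$, so $\Omega$ lies in a bounded
neighbourhood of that slab. Since $A_e$ acts cocompactly on this neighbourhood,
the walls $e$ of the metrics $g_i$ all meet a fixed compact set. A subsequence of
them converges to a $\Ga_e$-invariant flat of $g$, which lies in the slab. There
are only finitely many orbits of edges, so a subsequence of the cuts converges.
\end{proof}

\begin{lem}
\label{continuity}
Along a convergent sequence in $\mathcal C$, the blocks $E_v\times S_v$ converge
together with their splittings. So do $q_v$, $q_e$, $\rho_v$, $c_{v,e}$ and
$\psi_e$, and the metrics of $S_v$ regarded as metrics on $\Hy$. The functions
$\zeta_e-z_e$ are eventually defined on a fixed horoball, where they converge
uniformly.
\end{lem}

Here the cusp coordinates are understood to be chosen so that they converge.

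\begin{proof}
The pieces converge smoothly up to the boundary. The Euclidean factor of the
piece $v$ is spanned by the vector fields $x\mapsto\exp_x^{-1}(ax)$ with
$a\in A_v$, and these converge. Hence the splittings and the inner products
converge. The surfaces $S_v^i$ converge to $S_v$, by the argument of
Lemma~\ref{glue}.

Apply the construction of Lemma~\ref{centre} to a cocompact neighbourhood of
$Y_v$ in $S_v$. This gives $Q_v$-equivariant maps into $S_v^i$. On each half-plane
there are also similarities onto the corresponding half-planes of $S_v^i$, which
are equivariant under the stabiliser and converge to the identity. Interpolate
between the two kinds of maps along geodesics, in a strip of fixed width. We
obtain equivariant diffeomorphisms $S_v\to S_v^i$ which are conformal outside a
cocompact set. Their Beltrami coefficients tend to zero, uniformly and in
$C^\infty$ on compact sets. By the theorem of Ahlfors and Bers \cite{AB} and
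elliptic regularity, the normalised uniformising maps converge smoothly on
compact sets. Therefore the representations $\rho_v$ and the metrics on $\Hy$
converge.

Finally, let $\xi$ be a Euclidean coordinate on the half-plane $e$ in which the
boundary is the real axis. Then $z_e-\xi$ is a periodic holomorphic function of
$\xi$ which extends over the puncture. These functions converge on a horizontal
line, and so they converge uniformly above it by the maximum principle. In
particular their values at the puncture converge. This gives the convergence of
$c_{v,e}$ and $\psi_e$. Inverting the maps $\xi\mapsto z_e$ gives the last
assertion.
\end{proof}

\section{Contraction of the Teichm\"uller space}
\label{contraction}

We first construct a contractible finite dimensional family of standard metrics.
Then we deform all of $\Teich(M)$ into this family.

\subsection{Standard metrics}

Fix a reference metric and a cut of it. Regard its walls $F_e^0$ as affine spaces,
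permuted affinely by $\Ga$. Fix also a finite set $\mathcal V$ of representatives
for the orbits of vertices. Consider the following data.

\begin{enumerate}
\item[(a)] A $\Ga$-invariant family $q$ of inner products $q_v$ on $V_v$ and $q_e$
on $V_e$, such that $q_e$ restricts to $q_v$ whenever $v$ is an end of $e$.
\item[(b)] For each $v\in\mathcal V$, a cocycle $\tau_v:\Ga_v\to V_v$ for the
conjugation action. We require that $\tau_v(a)=a$ for $a\in A_v$. For each edge
$e$ at $v$ and each $a\in A_e$, we require that $\tau_v(a)$ is the
$q_e$-orthogonal projection of $a$ to $V_v$.
\item[(c)] For each $v\in\mathcal V$, a point $\rho_v\in\mathcal R(Q_v)$.
\end{enumerate}

Every metric provides such data, once an origin has been chosen in each $E_v$.
The cocycle $\tau_v$ is then the translational part of the action on $E_v$. In
dimension three, (a) and (b) are a form of the compatibility conditions of
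\cite{Leeb,BuyaloK}.

Conversely, the data determine blocks as follows. For each pair $(v,e)$, take the
least positive length of a translation of $A_e$ in the cusp coordinate. Let
$h=h(q)$ be the largest of these finitely many numbers, or put $h=1$ if there are
no edges. Then $h$ is continuous in $q$. By Shimizu's lemma, the horoballs
$\{y_e>h\}$ for the various edges at $v$ are disjoint.

Fix once and for all a smooth convex function $\omega$ on $(0,\infty)$, such that
$\omega(s)=\log(2/s)$ for $s\le1$ and $\omega(s)=0$ for $s\ge2$. The {\em standard
metric} on $\Hy$ is defined to be $4h^2$ times the hyperbolic metric outside the
horoballs, and
\[
e^{2\omega(y_e/h)}\,|dz_e|^2
\]
inside them. It is smooth, conformal and invariant under $\rho_v$. Its curvature
is non-positive because $\omega$ is convex. On $\{y_e\ge2h\}$ it equals
$|dz_e|^2$.

Let $B_v=V_v\times\Hy$, with the product of $q_v$ and the standard metric. The
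group $\Ga_v$ acts on the first factor by $x\mapsto\ga_*x+\tau_v(\ga)$, and on the
second through $\rho_v$. This action is proper. For $T\ge2h$, the hypersurface
$V_v\times\{y_e=T\}$ is a Euclidean space. By (b) and Definition~\ref{cusp}, an
element $a\in A_e$ translates it by a vector of squared length
\begin{equation}
\label{pythagoras}
|p(a)|^2+|a-p(a)|^2=q_e(a,a).
\end{equation}
To glue the blocks we need one more item.

\begin{enumerate}
\item[(d)] For each $v\in\mathcal V$ and each edge $e$ at $v$, a height
$T_{v,e}\ge2h$ and an affine isomorphism
$j_{v,e}:F_e^0\to V_v\times\{y_e=T_{v,e}\}$. We require this collection to be
$\Ga_v$-equivariant.
\end{enumerate}

Let $\mathcal P$ be the space of all data (a)--(d). Given a point of $\mathcal P$,
we extend the blocks and the maps $j_{v,e}$ to all vertices by the action of
$\Ga$. We put $H_{v,e}=V_v\times\{y_e\ge T_{v,e}\}$, and take the gluing maps to be
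$j_{w,e}\,j_{v,e}^{-1}$. These are isometries by (\ref{pythagoras}). So we have a
system of blocks, which depends continuously on the point of $\mathcal P$.

\begin{prop}
\label{Pcontractible}
The space $\mathcal P$ is contractible.
\end{prop}

\begin{proof}
Replace $\tau_v$ by the map
\[
\beta_v:\Ga_v\to V_v^*,\qquad \beta_v(\ga)=q_v(\tau_v(\ga),\,\cdot\,).
\]
As $q_v$ is invariant, $\tau_v$ is a cocycle if and only if $\beta_v$ is a cocycle
for the dual action. The requirements in (b) now read
\[
\beta_v(a)=q_v(a,\cdot\,)\quad(a\in A_v),\qquad
\beta_v(a)=q_e(a,\cdot\,)|_{V_v}\quad(a\in A_e).
\]
These equations are linear in the pair $(q,\beta)$, and so are the equations in
(a). Positive definiteness is a convex condition. Hence the data (a) and (b) form
a non-empty convex set $\mathcal L$ in a finite dimensional vector space.

It remains to consider (d), for one pair $(v,e)$ in each orbit. Vertical
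translation in the cusp coordinate deforms the height to $2h$. An
$A_e$-equivariant affine isomorphism $F_e^0\to V_v\times\{y_e=2h\}$ is determined
by the image of one point, and this image is arbitrary. So these isomorphisms
form an affine space. The finite group $\Ga_{v,e}/A_e$ acts affinely on it, and the
possible maps $j_{v,e}$ are the fixed points.

Send a base point of $F_e^0$ to the point of $\{0\}\times\{y_e=2h\}$ which is
hyperbolically nearest to a fixed point of $\Hy$. Averaging over the finite group,
we get a choice of $j_{v,e}$ which depends continuously on (a)--(c). Straight line
homotopies to this choice complete a deformation retraction of $\mathcal P$ onto
a copy of the contractible space
$\mathcal L\times\prod_{v\in\mathcal V}\mathcal R(Q_v)$.
\end{proof}

\subsection{The deformation}

Let $g\in\Met(M)$, and choose a cut. For each vertex $v$ we have two
$\rho_v$-invariant conformal metrics on $\Hy$. One is the metric $m_0$ of $S_v$.
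The other is the standard metric $m_1$ determined by $q$ and $\rho_v$. If
$m_1=e^{2u}m_0$, we put
\[
m_t=e^{2tu}m_0,\qquad 0\le t\le1 .
\]
The curvature form of $m_t$ is the corresponding convex combination of the
curvature forms of $m_0$ and $m_1$. So $m_t$ has non-positive curvature. The next
lemma says that its ends are still flat, with unchanged periods.

\begin{lem}
\label{ends}
There is a number $y_0\ge2h$ with the following property. For every $t$ and every
edge $e$ at $v$, the metric $m_t$ has an isometric chart $\zeta_{e,t}$ on
$\{y_e\ge y_0\}$ whose image contains $\{\im\zeta\ge y_0+2\}$. The group
$\Ga_{v,e}$ acts in this chart by the same Euclidean motions as in the coordinate
$z_e$. We have $\zeta_{e,0}=\zeta_e$ and $\zeta_{e,1}=z_e$.

The number $y_0$ can be chosen locally constant on $\mathcal C$, and the charts
depend continuously on $t$ and on the point of $\mathcal C$.
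\end{lem}

\begin{proof}
Write $z=z_e$. By (\ref{asymptotic}), on a sufficiently high horoball we have
$d\zeta_e/dz=e^{\varphi}$, where $\varphi$ is holomorphic and periodic and
vanishes at the puncture. Thus $\varphi$ decays exponentially as $\im z\to\infty$.
On this horoball $m_1=|dz|^2$, and so $m_t=|e^{(1-t)\varphi}dz|^2$. Put
\[
\zeta_{e,t}(z)=z+\int_{i\infty}^{z}\bigl(e^{(1-t)\varphi(x)}-1\bigr)\,dx .
\]
This is a local isometry from $m_t$ to the Euclidean plane, and it has the stated
values for $t=0$ and $t=1$.

Choose $y_0\ge2h$ so that $\{\im z\ge y_0\}$ lies in the attached half-plane, and
so that $|\varphi|\le\frac12$ and $|\zeta_{e,t}-z|\le1$ there for all $t$. The
derivative of $\zeta_{e,t}$ then has positive real part, so $\zeta_{e,t}$ is
injective on this half-plane. It is also proper, and it maps the boundary into
$\{\im\zeta\le y_0+1\}$. Hence its image contains $\{\im\zeta\ge y_0+2\}$.

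There is only one isometric chart whose difference from $z$ tends to zero. It
follows that $\zeta_{e,t}$ commutes with the motions of $\Ga_{v,e}$, which have the
form $z\mapsto z+b$ or $z\mapsto-\bar z+b$ with $b$ real. The last assertion
follows from Lemma~\ref{continuity}, as there are only finitely many orbits of
pairs $(v,e)$.
\end{proof}

We want a number $L>0$ so large that, for every cut of $g$, there is a $y_0$ as in
the lemma with
\begin{equation}
\label{long}
c_{v,e}+L\ge y_0+2\qquad\mbox{for all }(v,e).
\end{equation}
This condition depends only on the class of $g$ in $\Teich(M)$. By
Lemmas~\ref{bundle}, \ref{proper}, \ref{continuity} and~\ref{ends}, each point of
$\Teich(M)$ has a neighbourhood on which a single constant will do. Using a
partition of unity, we choose $L$ to be a continuous function on $\Teich(M)$.

We now define two families of Hadamard $\Ga$-manifolds by gluing. In both of them
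the gluing maps are the isometries $\psi_e$.

\begin{itemize}
\item For $0\le s\le1$, the manifold $X_1(g,s)$ is glued from the blocks
$E_v\times(\Hy,m_0)$, with the half-spaces $\im\zeta_e\ge c_{v,e}+sL$.
\item For $0\le t\le1$, the manifold $X_2(g,t)$ is glued from the blocks
$E_v\times(\Hy,m_t)$, with the half-spaces $\im\zeta_{e,t}\ge c_{v,e}+L$.
\end{itemize}

The first family inserts a flat slab of width $2sL$ at each wall of $g$. For the
second, Lemma~\ref{ends} and (\ref{long}) show that the half-spaces exist and that
the maps $\psi_e$ are still equivariant. The half-spaces at $v$ are disjoint, since
they lie in disjoint horoballs. Each of them contains a horoball, so their
complement is cocompact. We have $X_1(g,0)=(X,g)$ and $X_1(g,1)=X_2(g,0)$.

\begin{lem}
\label{homotopy}
The families $X_1$ and $X_2$ define continuous maps
$\Teich(M)\times[0,1]\to\Teich(M)$.
\end{lem}

\begin{proof}
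By Lemmas~\ref{glue}, \ref{continuity} and~\ref{ends}, the glued manifolds depend
continuously on a point of $\mathcal C\times[0,1]$. Each of them is joined to
$(X,g)$ by a path, so it is equivariantly diffeomorphic to $X$. Thus we have
continuous maps $\mathcal C\times[0,1]\to\Teich(M)$.

Changing the cut raises $c_{v,e}$ and lowers $c_{w,e}$ by the same amount. This
only transfers a flat slab from one truncated block to its neighbour, and does not
alter the glued manifold. The whole construction is also natural under equivariant
isometries. So the maps factor through
\[
\mathcal C\times[0,1]\to\Met(M)\times[0,1]\to\Teich(M)\times[0,1].
\]
The first arrow is closed by Lemma~\ref{proper}, and the second is open. Both are
therefore quotient maps.
\end{proof}

In $X_2(g,1)$ all blocks carry the standard metric. By sliding the seams, we may
assume that the two blocks at the edge $e$ are cut at the same height
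\[
T_{v,e}=T_{w,e}=\tfrac12(c_{v,e}+c_{w,e})+L .
\]
This height is at least $2h$ and does not depend on the cut. So $X_2(g,1)$ is glued
from a point of $\mathcal P$. Since $\mathcal P$ is connected, every point of
$\mathcal P$ yields a manifold equivariantly diffeomorphic to $X$. Hence gluing
defines a continuous map $\sigma:\mathcal P\to\Teich(M)$.

\begin{lem}
\label{lift}
There is a continuous map $\lambda:\Teich(M)\to\mathcal P$ such that
$\sigma(\lambda[g])$ is the class of $X_2(g,1)$.
\end{lem}

\begin{proof}
The data $q$, $\rho_v$ and $T_{v,e}$ are continuous functions of $[g]$. To specify
$\tau_v$ and $j_{v,e}$, we must choose an origin in each $E_v$ with
$v\in\mathcal V$. We must also choose an equivariant family of affine isomorphisms
from the reference walls $F_e^0$ to the seams of $X_2(g,1)$. The possible choices
form an affine space, and $\tau_v$ and $j_{v,e}$ depend affinely on them. So for
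fixed $[g]$, the resulting points of $\mathcal P$ form a convex set in these
coordinates. By a partition of unity, it is enough to make the choices
continuously near each point of $\Teich(M)$. By Lemma~\ref{bundle}, it is enough to
make them continuously on $\Met(M)$.

Fix a point $x_0\in X$. As the origin of $E_v$, take the $E_v$-coordinate of the
point of the piece $v$ which is nearest to $x_0$. Next, for one edge $e$ in each
orbit, identify the seam $e$ with the wall $e$ of $g$ by means of their
coordinates in $E_v\times\R$. Send a base point of $F_e^0$ to the point of this
wall nearest to $x_0$. Extend to an $A_e$-equivariant affine map, and average over
$\Ga_e/A_e$.

These choices are continuous on $\mathcal C$. They do not depend on the cut,
because the projections of $x_0$ to the different flats of a slab lie on one
perpendicular. By Lemma~\ref{proper} they are continuous on $\Met(M)$.
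\end{proof}

Lemmas~\ref{homotopy} and~\ref{lift} show that the identity map of $\Teich(M)$ is
homotopic to $\sigma\lambda$. This map factors through the contractible space
$\mathcal P$. We have proved:

\begin{thm}
\label{main}
If $M$ is a closed non-positively curved graph manifold which is not flat, then
$\Teich(M)$ is contractible.
\end{thm}

\section{The space of metrics}
\label{metrics}

We first dispose of the flat case. If $M$ has a flat metric, then every metric in
$\Met(M)$ is flat \cite{GW,LY}. Let $A$ be the translation lattice of $\Ga$. By
Bieberbach's theorems, $\Teich(M)$ is the space of $\Ga$-invariant inner products
on $A\otimes\R$. This is a convex cone, and so it is contractible.

Thus $\Teich(M)$ is contractible for every non-positively curved graph manifold.
It is also paracompact, so the bundle of Lemma~\ref{bundle} is trivial. This
completes the proof of the Contractibility Theorem.

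\medskip
Now let $n=3$. Then $M$ is $P^2$-irreducible, and it contains a two-sided
incompressible surface. If there is a wall, we can take its image in $M$, or the
boundary of a regular neighbourhood of that image. If there is none, then $M$ is
modelled on $\Hy\times\R$ or on $\R^3$, and its Seifert fibration has a horizontal
surface \cite{Scott}.

For such manifolds, Hatcher and Ivanov proved that the inclusion of $\Diff(M)$
into the space of self homotopy equivalences of $M$ is a weak homotopy equivalence
\cite{Hatcher1,Hatcher2,Ivanov}. As $M$ is aspherical, it follows that
$\Diff_0(M)$ is connected and aspherical, and that its fundamental group is the
centre of $\Ga$. So the inclusion $I_g\subset\Diff_0(M)$ is a weak homotopy
equivalence. The quotient $\Diff_0(M)/I_g$ is then a weakly contractible metrizable
Fr\'echet manifold, and hence is contractible \cite{Palais}. Both factors of
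$\Met(M)$ are therefore contractible, which proves the Contractibility Theorem in
Dimension Three.

\medskip
We finish with an application to bundles with fibre $M$ and structure group
$\Diff(M)$. Call such a bundle {\em non-positively curved} if its fibres carry a
continuous family of smooth metrics of non-positive curvature.

\begin{cor}
\label{bundles}
Let $M$ be a closed non-positively curved graph manifold, and let $B$ be a CW
complex.
\begin{enumerate}
\item If $M$ has dimension three, then every $M$-bundle over $B$ is non-positively
curved.
\item If $\pi_1(M)$ has trivial centre and $B$ is simply connected, then every
non-positively curved $M$-bundle over $B$ is trivial as a $\Diff(M)$-bundle.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case, the associated bundle with fibre $\Met(M)$ has contractible
fibres, and so it has a section. In the second case, the structure group reduces
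to $\Diff_0(M)$ because $B$ is simply connected. The fibrewise metrics give an
equivariant map from the principal $\Diff_0(M)$-bundle to $\Met(M)$. Since the
centre is trivial, $\Met(M)$ is a principal $\Diff_0(M)$-bundle over the
contractible space $\Teich(M)$. Our bundle is induced from this one, and is
therefore trivial.
\end{proof}

\end{document}
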